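\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\msp}{\mathsf p}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[K-moduli of weighted hypersurfaces without wall crossing]
{K-moduli spaces of hypersurfaces of degree $2(n+3)$ in
$\bP(1,2,n+2,n+3)$ without wall crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
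We give a short proof of the theorem of Kim, Liu and Wang that determines the
K-polystable limits of quasi-smooth hypersurfaces of degree $2(n+3)$ in
$\bP(1,2,n+2,n+3)$. These surfaces are double covers of a weighted projective
plane. An elementary inequality between the valuations of a polynomial and of its
derivative bounds the $\beta$-invariant of every divisor over the plane in terms of
the discriminant of the branch curve. The same computation covers both parities of
$n$ and all singularities of the branch curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

K-stability originates in the work of Tian and Donaldson on canonical K\"ahler
metrics \cite{Tia97,Don02}. It has since become the basis of a moduli theory:
K-polystable $\bQ$-Fano varieties of given dimension and volume form a projective
moduli space (see \cite{BX19,ABHLX20,LXZ22} and the book \cite{Xu25}). The general
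theory does not identify the limits of a given family, and these have to be found
case by case. For instance, Liu and Petracci \cite{LP22} found them for
hypersurfaces of degree $2a$ in $\bP(1,1,a,a)$.

This paper concerns hypersurfaces of degree $2(n+3)$ in
$\bP(1,2,n+2,n+3)_{x,y,z,t}$. The quasi-smooth ones are K-stable by Kim,
Viswanathan and Won \cite{KVW22}; see \cite{JKW26} for the K-stability of
quasi-smooth del Pezzo hypersurfaces with arbitrary weights. Let $\cF_n$ be the
closure of their locus in the K-moduli space. Our purpose is to give a simpler proof
of the main theorem of Kim, Liu and Wang.

\begin{theorem}[{\cite[Theorem 1.1]{KLW24}}]\label{thm:main}
For every integer $n\geq 1$, each K-polystable member of $\cF_n$ is a hypersurface
of degree $2(n+3)$ in $\bP(1,2,n+2,n+3)$. Up to isomorphism, these members are
exactly the surfaces
\begin{equation}\label{eq:main}
t^2+z^2y+azx^{n+4}+a_0x^{2n+6}+a_1x^{2n+4}y+\cdots+a_{n+3}y^{n+3}=0
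\end{equation}
whose coefficients satisfy the following condition.
\begin{enumerate}
\item For $n$ odd: $(a,a_0,\dots,a_{\frac{n+3}{2}})\neq0$ and
$(a_{\frac{n+5}{2}},\dots,a_{n+3})\neq0$.
\item For $n=2l$ even: either
\begin{itemize}
\item $(a,a_0,\dots,a_{l+1})\neq0$ and $(a_{l+3},\dots,a_{2l+3})\neq0$, or
\item $a_{l+2}$ is the only nonzero entry of $(a,a_0,\dots,a_{2l+3})$.
\end{itemize}
\end{enumerate}
No other choice of coefficients gives a K-polystable surface.
\end{theorem}

The surface \eqref{eq:main} has the form $t^2+f(x,y,z)=0$. Its K-polystability is
therefore that of a pair on $\bP(1,2,n+2)$ in which the curve $(f=0)$ has
coefficient $\frac12$. The proof in \cite{KLW24} lets this coefficient vary and
follows the K-moduli space across a sequence of walls, separately for odd and even
$n$. It combines variation of GIT, a case-by-case computation of log canonical
thresholds, the K-polystability criterion for torus actions of complexity one, and
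interpolation. One curve, with an $A_{n+3}$-singularity, needs a further
Abban--Zhuang computation involving weighted blow-ups and Zariski decompositions.

We keep the coefficient fixed and replace these steps by a single inequality. If $v$
is a divisorial valuation on $\bA^2_{u,z}$ with log discrepancy $A(v)$, then
\[
v(\partial h/\partial z)\geq v(h)-\bigl(A(v)-v(u)\bigr)
\qquad\text{for every polynomial } h.
\]
Applied to a basis of sections, it bounds the $S$-invariant of $v$. Applied to $f$,
which is quadratic in $z$, it bounds $v(f)$ in terms of the discriminant
$f_z^2-2ff_{zz}$. Together these bounds reduce the inequality $\beta(v)\geq0$ to
conditions on the multiplicities of the roots of the discriminant, and these can be
read off from the coefficients. The case of equality gives K-polystability.

From the theory of K-stability we use only general results: the valuative criterion,
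invariance under finite quotients, and the existence of the K-moduli space. No result
of \cite{KLW24} or \cite{KVW22} is assumed. We do not reprove the wall-crossing
results \cite[Theorems 1.2 and 1.3]{KLW24}, which also treat other coefficients.

Several ideas are taken from earlier work. The double cover, the normal form
\eqref{eq:main}, the use of monomial valuations and torus degenerations, and the
appeal to compactness in the last step all come from \cite{KLW24}. Our bound for the
$S$-invariant is an elementary case of the adjunction method of Abban and Zhuang
\cite{AZ22}. We apply it to the plane and estimate the curve $(f=0)$ afterwards, much
as Fujita \cite{Fuj21} separates the ambient space from the boundary. The displayed
inequality restates the standard fact that logarithmic forms have at most simple
poles on every model. Our contribution is to apply it to the discriminant and to
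combine the resulting bounds in Proposition \ref{prop:beta}.

\subsection*{Organization}
Section \ref{sec:prelim} fixes notation and states the results that we quote.
Section \ref{sec:estimates} contains the derivative inequality and the bound for the
$S$-invariant. In Section \ref{sec:stability} we decide which surfaces
\eqref{eq:main} are K-semistable and which are K-polystable. Theorem \ref{thm:main}
is deduced in Section \ref{sec:moduli}.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\bC$. Throughout, we put
\[
k=n+2\geq3,\qquad e=\frac{n+4}{2}=\frac k2+1 .
\]

\subsection{Foundation}\label{sec:foundation}
Let $R=\bC[x,y,z]$, graded with weights $1,2,k$, and let $W=\Proj R$, with coordinate
points $\msp_x,\msp_y,\msp_z$. We identify $(a,a_0,\dots,a_{k+1})\in\bA^{k+3}$ with
the polynomial
\[
f=z^2y+azx^{k+2}+\sum_{i=0}^{k+1}a_ix^{2k+2-2i}y^i ,
\]
and write $X_f=(t^2+f=0)\subset\bP(1,2,k,k+1)$. The origin gives a non-normal
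surface, and we exclude it from now on. With the convention $a_{-1}=-a^2/4$, the
discriminant of $f$ with respect to $z$ is
\begin{equation}\label{eq:disc}
g=f_z^2-2ff_{zz}=-4\sum_{i=-1}^{k+1}a_ix^{2k+2-2i}y^{i+1}\neq0 .
\end{equation}
Let $i_-$ and $i_+$ be the smallest and the largest $i\geq-1$ with $a_i\neq0$. For
both parities of $n$, the condition in Theorem \ref{thm:main} says that
\begin{equation}\label{eq:ps}
i_-<e<i_+\qquad\text{or}\qquad i_-=e=i_+ .
\end{equation}
For $\lambda,\mu\in\bC^*$, the rescaling
\begin{equation}\label{eq:rescale}
f\mapsto\lambda^{-1}\mu^{-2}f(x,\lambda y,\mu z),\qquad
a_i\mapsto\lambda^{i-1}\mu^{-2}a_i\quad(-1\leq i\leq k+1),
\end{equation}
does not change the isomorphism class of $X_f$.

Since $g\neq0$ and the coefficient of $z^2$ is $y$, the polynomial $f$ is squarefree.
So $X_f$ is normal. Because of the terms $t^2$ and $z^2y$, it contains neither
$(x=z=0)$ nor $(x=t=0)$. Hence only finitely many of its points have a nontrivial
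stabilizer for the weighted $\bG_m$-action. Adjunction gives $-K_{X_f}=\cO(2)$ and
$K_{X_f}^2=4/k$.

The projection $\pi\colon X_f\to W$ is the quotient by $t\mapsto-t$. Let $\Delta_f$
be one half of its branch divisor, so that $K_{X_f}=\pi^*(K_W+\Delta_f)$. The branch
divisor consists of the curve $(f=0)$ and, when $k$ is even, the curve $(x=0)$. The
following charts remove this distinction.

A \emph{chart} is an ordered triple $(x_0,x_1,x_2)$ of homogeneous generators of $R$.
It comes with the finite surjection
\[
\phi\colon\bA^2_{x_1,x_2}\to W\setminus(x_0=0),\qquad (x_1,x_2)\mapsto[1:x_1:x_2].
\]
We view elements of $R$ as functions on $\bA^2$ by setting $x_0=1$. The affine surface
$(x_0=1,\ t^2+f=0)$ is \'etale in codimension one over $X_f$, and it is the double
cover of $\bA^2$ branched along $(f=0)$. Therefore, whatever the parity of $k$,
\begin{equation}\label{eq:crepant}
\phi^*(K_W+\Delta_f)=K_{\bA^2}+\tfrac12(f=0).
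\end{equation}

\subsection{K-stability of log Fano pairs}
Let $(Y,\Delta)$ be a projective pair with $L=-(K_Y+\Delta)$ ample. It is \emph{log
Fano} if it is klt, and being klt is part of the definition of K-semistability. A
\emph{divisorial valuation} is a positive multiple $v$ of $\ord_E$, where $E$ is a
prime divisor over $Y$. Its $\beta$-invariant is $\beta(v)=A_{Y,\Delta}(v)-S(v)$, where
$A_{Y,\Delta}$ is the log discrepancy and
\[
S(v)=\lim_{m\to\infty}\frac{1}{m\,h^0(mL)}\max_{B}\sum_{h\in B}v(h)>0 .
\]
Here $m$ is sufficiently divisible and $B$ runs over the bases of $H^0(Y,mL)$. This
agrees with the definition of $S$ by volumes \cite[Section 3]{BJ20}. We write
$\beta(E)=\beta(\ord_E)$.

A nontrivial one-parameter subgroup $\rho$ of $\Aut(Y,\Delta)$ induces the valuation
$h\mapsto\ord_{s=0}(h\circ\rho(s))$. We say that $E$ is of \emph{product type} if
$\ord_E$ is proportional to such a valuation.

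\begin{theorem}[{\cite{Fuj19,Li17}, \cite[Proposition 3.10 and Theorem 3.11]{Fuj21}}]
\label{thm:valuative}
A log Fano pair $(Y,\Delta)$ is K-semistable exactly when $\beta(E)\geq0$ for all
prime divisors $E$ over $Y$. If, in addition, every $E$ with $\beta(E)=0$ is of
product type, then the pair is K-polystable.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{LZ22}; see also \cite{Zhu21}}]\label{thm:cover}
Let $\pi\colon X\to Y$ be the quotient of a $\bQ$-Fano variety by a finite group, and
write $K_X=\pi^*(K_Y+\Delta)$ by the ramification formula. Then $X$ is K-semistable
(resp.\ K-polystable) if and only if $(Y,\Delta)$ is.
\end{theorem}

We compute $\beta$ for $(W,\Delta_f)$ in charts. Let $v$ be a divisorial valuation
with center on the plane $\bA^2$ of a chart, and let $A(v)$ be its log discrepancy
with respect to $\bA^2$. We write $S(v)$ and $\beta(v)$ for the invariants of its
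restriction to $\bC(W)$. By \eqref{eq:crepant} and
\cite[proof of Proposition 5.20]{KM98}, and since
$-(K_W+\Delta_f)\sim_\bQ\cO(2)$, we have
\begin{equation}\label{eq:beta}
\beta(v)=A(v)-\tfrac12v(f)-S(v),\qquad
S(v)=\lim_{N\to\infty}\frac{2}{N\dim R_N}\max_B\sum_{h\in B}v(h),
\end{equation}
where $N$ is sufficiently divisible and $B$ runs over the bases of $R_N$. Conversely,
suppose that the center of a prime divisor $E$ over $W$ contains a point $\msp$ with
$x_0(\msp)\neq0$. As $\phi$ is finite, $\ord_E$ extends to such a valuation $v$, and
the center of $v$ contains a point over $\msp$.

\subsection{K-moduli spaces}
We need the following case of the K-moduli theorem.

\begin{theorem}[{see \cite{BX19,ABHLX20,LXZ22,Xu25}}]\label{thm:moduli}
There is a projective scheme $M$ whose closed points are the isomorphism classes of
K-polystable $\bQ$-Fano surfaces of volume $4/k$. Let $\cX\to U$ be a flat projective
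family of K-semistable $\bQ$-Fano surfaces of this volume over a smooth variety, with
$K_{\cX/U}$ $\bQ$-Cartier. Then there is a morphism $U\to M$ that sends each point to
the unique K-polystable degeneration of its fiber.
\end{theorem}

\section{Estimates for valuations}\label{sec:estimates}

In this section we fix a chart $(x_0,x_1,x_2)$ and a divisorial valuation $v$ with
center on $\bA^2_{x_1,x_2}$. We put
\[
d_i=\deg x_i,\qquad \partial_i=\partial/\partial x_i,\qquad b=A(v)-v(x_1).
\]

\begin{lemma}\label{lem:derivative}
For every $h\in\bC[x_1,x_2]$ we have $v(\partial_2h)\geq v(h)-b$. In particular
$b\geq v(x_2)\geq0$. If $b=v(x_2)$, then $v$ is monomial in $x_1,x_2$.
\end{lemma}

\begin{proof}
We may assume that $v=\ord_E$ and $\partial_2h\neq0$. Let $s$ be a uniformizer at the
generic point of $E$. At that point, each of $dx_1/x_1$ and $dh/h$ is a constant
multiple of $ds/s$ plus a regular form. So
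\[
\frac{dx_1}{x_1}\wedge\frac{dh}{h}=\frac{\partial_2h}{x_1h}\,dx_1\wedge dx_2
\]
has order at least $-1$ along $E$. Since $dx_1\wedge dx_2$ has order $A(v)-1$, this is
the required inequality. Taking $h=x_2$ gives $b\geq v(x_2)$.

Suppose that $b=v(x_2)$, that is, $A(v)=v(x_1)+v(x_2)$. Then the operator
$x_2\partial_2$ does not decrease $v$, and by symmetry neither does $x_1\partial_1$.
Distinct monomials have distinct pairs of eigenvalues for these operators, so each
term of $h$ is obtained from $h$ by applying a polynomial in them. Hence each term has
value at least $v(h)$, which means that $v$ is monomial.
\end{proof}

\begin{lemma}\label{lem:S}
If the center of $v$ meets the line $(x_1=0)\subset\bA^2$, then
\[
S(v)\leq\frac23\left(\frac{v(x_1)}{d_1}+\frac{b}{d_2}\right).
\]
Equality holds if $v$ is monomial in $x_1,x_2$.
\end{lemma}

\begin{proof}
Order the monomials $x_1^ix_2^j$ by increasing $i$ and, for equal $i$, by decreasing
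$j$. Suppose that $x_1^ix_2^j$ is the first monomial occurring in a polynomial $h$.
Then $h=x_1^ih_1$, where $h_1(0,x_2)$ has degree $j$. Thus $\partial_2^jh_1$ is a
nonzero constant on the line $(x_1=0)$. This line meets the center, so
$v(\partial_2^jh_1)=0$. Applying Lemma \ref{lem:derivative} $j$ times, we get
\begin{equation}\label{eq:first}
v(h)\leq i\,v(x_1)+jb .
\end{equation}

Let $B$ be a basis of $R_N$. If two elements $h,h'\in B$ have the same first monomial
and $v(h)\leq v(h')$, subtract a multiple of $h'$ from $h$ to cancel that monomial.
This does not decrease $v(h)$, and it moves the first monomial of $h$ later in the
order. After finitely many steps the first monomials are distinct, so each monomial
of $R_N$ occurs exactly once among them.

The average exponent of $x_r$ in the monomials of $R_N$ is $N/(3d_r)+o(N)$, as one
sees from the centroid of the triangle of exponents. Summing \eqref{eq:first} over the
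basis and using \eqref{eq:beta} gives the inequality. If $v$ is monomial, then
$b=v(x_2)$, and the basis of monomials gives equality.
\end{proof}

\section{K-stability of the hypersurfaces}\label{sec:stability}

\begin{theorem}\label{thm:stability}
The surface $X_f$ is K-semistable if and only if $i_-\leq e\leq i_+$. It is
K-polystable if and only if \eqref{eq:ps} holds.
\end{theorem}

For the proof we first compute $\beta$ on a few monomial valuations, and then bound it
on all valuations. For $j\in\{k,k+1\}$, define monomial valuations $v_j^-$ and $v_j^+$
by
\begin{align*}
v_j^-(y)&=4,\quad v_j^-(z)=j\qquad\text{in the chart }(x,y,z),\\
v_j^+(x)&=2,\quad v_j^+(z)=j\qquad\text{in the chart }(y,x,z).
\end{align*}
Let $E_\pm$ be the prime divisor over $W$ determined by $v_k^\pm$. The divisors $E_-$
and $E_+$ are distinct, since their centers are $\msp_x$ and $\msp_y$.

\begin{lemma}\label{lem:monomial}
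If $i_-=e$, then $\beta(E_-)=0$, and if $i_->e$, then $\beta(v_{k+1}^-)<0$. Likewise,
if $i_+=e$, then $\beta(E_+)=0$, and if $i_+<e$, then $\beta(v_{k+1}^+)<0$.
\end{lemma}

\begin{proof}
Let $v=v_j^\pm$ be the valuation in question. The hypothesis gives $2i_-\geq j+2$ in
the case of $v_j^-$ (so that $a=0$), and $2k+2-2i_+\geq j$ in the case of $v_j^+$.
Either way $v(f)=v(z^2y)$, and therefore $A(v)-\frac12v(f)=2$. Lemma \ref{lem:S} gives
$S(v)=\frac23(2+\frac jk)$. Thus $\beta(v)=\frac{2(k-j)}{3k}$.
\end{proof}

\begin{proposition}\label{prop:beta}
Assume that $i_-\leq e\leq i_+$. Then $\beta(E)\geq0$ for every prime divisor $E$ over
$W$. If $\beta(E)=0$, then either $E=E_-$ and $i_-=e$, or $E=E_+$ and $i_+=e$.
\end{proposition}

\begin{proof}
Choose a closed point $\msp$ in the center of $E$. In each chart below, $v$ is an
extension of $\ord_E$, and $b$ is as in Section \ref{sec:estimates}.

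Suppose first that $\msp=\msp_z$, and use the chart $(z,x,y)$. The center of $v$
contains the origin, where $\partial f/\partial y=1$. So $v(f)\leq b$ by Lemma
\ref{lem:derivative}, and Lemma \ref{lem:S} gives
\[
\beta(v)\geq v(x)+b-\frac b2-\frac23\Bigl(v(x)+\frac b2\Bigr)
=\frac{v(x)}3+\frac b6\geq\frac{A(v)}6>0 .
\]

Now let $\msp\neq\msp_z$. If $x(\msp)\neq0$, use the chart $(x,u,z)$, where
$u=y-cx^2$ vanishes at $\msp$. If $x(\msp)=0$, use the chart $(y,u,z)$ with $u=x$. In
both cases the center of $v$ meets the line $(u=0)$, and $y$ and $g$ become
polynomials in $u$ alone. Writing $\ord_u$ for the order of vanishing at $u=0$, we get
\begin{equation}\label{eq:orders}
v(y)=\ord_u(y)\,v(u),\qquad v(g)=\ord_u(g)\,v(u).
\end{equation}

Lemma \ref{lem:derivative} gives $v(f_z)\geq v(f)-b$ and $v(f_{zz})\geq v(f)-2b$. Since
$f_{zz}=2y$ and $g=f_z^2-2ff_{zz}$, it follows that
\[
P:=v(y)+2b-v(f)\geq0,\qquad Q:=v(g)+2b-2v(f)\geq0 .
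\]
By \eqref{eq:beta}, Lemma \ref{lem:S} and \eqref{eq:orders},
\begin{equation}\label{eq:key}
\begin{split}
3k\,\beta(v)&\geq\Bigl(3k-\frac{2k}{\deg u}\Bigr)v(u)+(3k-2)\,b-\frac{3k}2\,v(f)\\
&=\Bigl(\frac{3k}2-2\Bigr)P+Q+\gamma\,v(u),
\end{split}
\end{equation}
where
\[
\gamma=3k-\frac{2k}{\deg u}-\Bigl(\frac{3k}2-2\Bigr)\ord_u(y)-\ord_u(g).
\]
The value of $\gamma$ is read off from \eqref{eq:disc}:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}
\hline
u&\deg u&\ord_u(y)&\ord_u(g)&\gamma\\ \hline
y-cx^2,\ c\neq0&2&0&\leq k+2&\geq k-2>0\\ \hline
y&2&1&i_-+1&e-i_-\\ \hline
x&1&0&2k+2-2i_+&2(i_+-e)\\ \hline
\end{array}
\]
In each row $\gamma\geq0$, and hence $\beta(v)\geq0$.

Suppose that $\beta(v)=0$. Then $P=Q=\gamma\,v(u)=0$ by \eqref{eq:key}, and $2P-Q=0$
says that
\[
b=\tfrac12v(g)-v(y).
\]
If $v(u)$ were zero, then \eqref{eq:orders} would give $b=0$ and $A(v)=0$, which is
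impossible. So $\gamma=0$, and the table leaves two cases:
\[
u=y,\quad i_-=e,\quad b=\tfrac k4\,v(y);
\qquad\text{or}\qquad
u=x,\quad i_+=e,\quad b=\tfrac k2\,v(x).
\]
As $P=0$, we have
\[
v(2yz+ax^{k+2})=v(f_z)\geq v(f)-b=v(y)+b .
\]
In the first case $a=0$. In the second, $v(y)=0$ and $v(x^{k+2})>b$. So $v(z)\geq b$
in both cases. By Lemma \ref{lem:derivative}, $v(z)=b$ and $v$ is monomial in $u,z$.
Thus $v$ is proportional to $v_k^-$ in the first case and to $v_k^+$ in the second.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:stability}]
The surface $X_f$ is klt if and only if $(W,\Delta_f)$ is
\cite[Proposition 5.20]{KM98}. By Theorem \ref{thm:cover}, it therefore suffices to
prove both statements for $(W,\Delta_f)$.

If $i_->e$ or $i_+<e$, the pair is not K-semistable by Lemma \ref{lem:monomial} and
Theorem \ref{thm:valuative}. Assume that $i_-\leq e\leq i_+$. By Proposition
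\ref{prop:beta}, $A_{W,\Delta_f}(E)\geq S(\ord_E)>0$ for all $E$. So the pair is klt,
and it is K-semistable by Theorem \ref{thm:valuative}. Lemma \ref{lem:monomial} and
Proposition \ref{prop:beta} also determine all divisors with $\beta=0$. There are three
cases.

\emph{Case 1: $i_-<e<i_+$.} There is no such divisor, so the pair is K-polystable.

\emph{Case 2: $i_-=e=i_+$.} The divisors are $E_-$ and $E_+$, and $f$ equals
\[
f_0:=z^2y+a_ex^ky^e .
\]
The one-parameter subgroups $[x:s^4y:s^kz]$ and $[s^2x:y:s^kz]$ preserve
$\Delta_{f_0}$ and induce $v_k^-$ and $v_k^+$ on $\bC(W)$. So $E_-$ and $E_+$ are of
product type, and the pair is K-polystable by Theorem \ref{thm:valuative}.

\emph{Case 3: exactly one of $i_-,i_+$ equals $e$.} The rescaling \eqref{eq:rescale}
with $(\lambda,\mu)=(s^4,s^k)$ multiplies $a_i$ by $s^{4(i-e)}$. Letting $s\to0$ if
$i_-=e$, and $s\to\infty$ if $i_+=e$, we obtain a special degeneration of
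$(W,\Delta_f)$ to $(W,\Delta_{f_0})$. Its Futaki invariant is zero, because the central
fiber is K-polystable. The two pairs are not isomorphic, since the first has one
divisor with $\beta=0$ and the second has two. So $(W,\Delta_f)$ is not K-polystable.
\end{proof}

\section{The K-moduli space}\label{sec:moduli}

Let $U\subset\bA^{k+3}$ be the Zariski open set defined by $i_-\leq e\leq i_+$.

\begin{lemma}\label{lem:normalform}
Every quasi-smooth hypersurface of degree $2k+2$ in $\bP(1,2,k,k+1)$ is isomorphic to
$X_f$ for some $f\in U$. Conversely, $X_f$ is quasi-smooth for general $f\in U$.
\end{lemma}

\begin{proof}
Quasi-smoothness along the $t$-axis forces the monomial $t^2$ to occur in the equation.
Completing the square brings it to the form $t^2+f(x,y,z)$, and $f$ is at most
quadratic in $z$ because $3k>2k+2$. Quasi-smoothness along the $z$-axis forces the
monomial $z^2y$, so we may take the coefficient of $z^2$ as the new coordinate $y$. A
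substitution $z\mapsto z+h(x,y)$ then removes the terms that are linear in $z$ and
divisible by $y$. Now $f$ has the form in Section \ref{sec:foundation}.
Quasi-smoothness along the $x$-axis and the $y$-axis gives $(a,a_0,a_1)\neq0$ and
$a_{k+1}\neq0$. Hence $i_-\leq1<e<k+1=i_+$.

For the converse, quasi-smoothness is an open condition, and it holds for
$t^2+z^2y+x^{2k+2}+y^{k+1}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
The surfaces $X_f$ with $f\in U$ form a projective family $\cX\to U$. It is flat,
since its equation is monic in $t$, and $K_{\cX/U}=\cO(-2)$ is $\bQ$-Cartier. The
fibers are K-semistable by Theorem \ref{thm:stability}, so Theorem \ref{thm:moduli}
gives a morphism $\Phi\colon U\to M$. It is invariant under the rescalings
\eqref{eq:rescale}. By Lemma \ref{lem:normalform} and the irreducibility of $U$, the
space $\cF_n$ is the Zariski closure of $\Phi(U)$.

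We claim that $\Phi(U)$ is already closed. Put
\[
m_-(f)=\max_{-1\leq i\leq e}|a_i|,\qquad m_+(f)=\max_{e\leq i\leq k+1}|a_i| .
\]
The set $C=\{m_-=m_+=1\}$ lies in $U$ and is compact in the classical topology. Take
$f\in U$ and rescale it with $\mu=1$ and a real $\lambda>0$. For small $\lambda$ the
largest $|a_i|$ has index $i_-\leq e$, so $m_-\geq m_+$. For large $\lambda$ it has
index $i_+\geq e$, so $m_+\geq m_-$. Hence $m_-=m_+$ for some $\lambda$, and a suitable
$\mu$ makes both equal to $1$. Thus $\Phi(U)=\Phi(C)$ is compact, and so it is closed
in the Hausdorff space $M(\bC)$. Being constructible, it is Zariski closed. We conclude
that $\cF_n=\Phi(U)$.

If $f$ satisfies \eqref{eq:ps}, then $X_f$ is K-polystable by Theorem
\ref{thm:stability}, and $\Phi(f)=[X_f]$. Any other $f\in U$ falls under Case 3 of the
proof of that theorem. Then $f_0$ is a limit of rescalings of $f$, so
$\Phi(f)=\Phi(f_0)$ by continuity, and $f_0$ satisfies \eqref{eq:ps}. The K-polystable
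members of $\cF_n$ are therefore exactly the surfaces $X_f$ satisfying \eqref{eq:ps}.
The last assertion of the theorem is contained in Theorem \ref{thm:stability}.
\end{proof}

\begin{thebibliography}{ABHLX20}

\bibitem[AZ22]{AZ22}
H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags},
Forum Math. Pi \textbf{10} (2022), e15.

\bibitem[ABHLX20]{ABHLX20}
J.~Alper, H.~Blum, D.~Halpern-Leistner and C.~Xu, \emph{Reductivity of the automorphism
group of K-polystable Fano varieties}, Invent. Math. \textbf{222} (2020), 995--1032.

\bibitem[BJ20]{BJ20}
H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability},
Adv. Math. \textbf{365} (2020), 107062.

\bibitem[BX19]{BX19}
H.~Blum and C.~Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties},
Ann. of Math. (2) \textbf{190} (2019), 609--656.

\bibitem[Don02]{Don02}
S.~K. Donaldson, \emph{Scalar curvature and stability of toric varieties},
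J. Differential Geom. \textbf{62} (2002), 289--349.

\bibitem[Fuj19]{Fuj19}
K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\bQ$-Fano
varieties}, J. Reine Angew. Math. \textbf{751} (2019), 309--338.

\bibitem[Fuj21]{Fuj21}
K.~Fujita, \emph{K-stability of log Fano hyperplane arrangements},
J. Algebraic Geom. \textbf{30} (2021), 603--630; arXiv:1709.08213.

\bibitem[JKW26]{JKW26}
D.~Jeong, I.-K.~Kim and J.~Won, \emph{Numerical classification and K-stability of
weighted del Pezzo surfaces}, arXiv:2612.16086.

\bibitem[KLW24]{KLW24}
I.-K.~Kim, Y.~Liu and C.~Wang, \emph{Wall-crossing for K-moduli spaces of certain
families of weighted projective hypersurfaces}, arXiv:2406.07907.

\bibitem[KVW22]{KVW22}
I.-K.~Kim, N.~Viswanathan and J.~Won, \emph{K-stability of log del Pezzo hypersurfaces
with index 2}, Internat. J. Math. \textbf{33} (2022), 2250070.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
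Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem[Li17]{Li17}
C.~Li, \emph{K-semistability is equivariant volume minimization},
Duke Math. J. \textbf{166} (2017), 3147--3218.

\bibitem[LP22]{LP22}
Y.~Liu and A.~Petracci, \emph{On K-stability of some del Pezzo surfaces of Fano
index 2}, Bull. Lond. Math. Soc. \textbf{54} (2022); arXiv:2011.05094.

\bibitem[LXZ22]{LXZ22}
Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability
thresholds and applications to K-stability}, Ann. of Math. (2) \textbf{196} (2022),
507--566.

\bibitem[LZ22]{LZ22}
Y.~Liu and Z.~Zhu, \emph{Equivariant K-stability under finite group action},
Internat. J. Math. \textbf{33} (2022), 2250007; arXiv:2001.10557.

\bibitem[Tia97]{Tia97}
G.~Tian, \emph{K\"ahler--Einstein metrics with positive scalar curvature},
Invent. Math. \textbf{130} (1997), 1--37.

\bibitem[Xu25]{Xu25}
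C.~Xu, \emph{K-stability of Fano varieties}, New Mathematical Monographs 50,
Cambridge University Press, 2025.

\bibitem[Zhu21]{Zhu21}
Z.~Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability},
Invent. Math. \textbf{226} (2021), 195--223.

\end{thebibliography}

\end{document}
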